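\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\cO{{\mathcal O}}
\def\rk{\mathrm{rk}\,}
\def\Hom{\mathrm{Hom}}
\def\Pic{\mathrm{Pic}}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}
\def\lms{\longmapsto}

\begin{document}
\title[Semistability of Frobenius direct images]{A short proof of the semistability of Frobenius direct images over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the Frobenius map of a smooth projective curve $X$ of positive genus. Mehta--Pauly and Sun proved that $F_*$ preserves semistability of vector bundles. We derive this from the Riemann--Roch theorem and the fact that $F$ has prime degree, by showing that the maximal destabilizing subbundle of a direct image is an $F_*\cO_X$-submodule. In genus at least $2$ the same method shows that $F_*$ preserves stability.
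\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. We fix a connected smooth projective curve $X$ over $k$ and write $g$ for its genus and $F: X \ra X_1$ for its relative Frobenius map. Thus $F$ is finite and flat of degree $p$, and $X_1$ also has genus $g$. The purpose of this note is to give a short proof of the following theorem.

\begin{thm}\label{main}
Suppose $g \geq 1$. For every semistable vector bundle $E$ over $X$, of arbitrary rank and degree, the bundle $F_*E$ is semistable.
\end{thm}

For $g \geq 2$ this is the main result of Mehta and Pauly (\cite{MP} Theorem 1.1). It was found independently, for $g \geq 1$, by Sun (\cite{S} Theorem 2.2). Line bundles had been treated earlier by Lange and Pauly (\cite{LP} Proposition 1.2; see also \cite{Z} Lemma 2.9). The proof in \cite{MP} combines \'etale coverings, Faltings' criterion and the dominance of the generalized Verschiebung. The simplest earlier proof known to us is Sun's. It uses the canonical connection to filter $F^*F_*E$, as in \cite{JRXY}, and identifies the graded pieces with the bundles $E \otimes \omega_X^i$ by a local computation. Given a subbundle $S \subset F_*E$, one then shows that the induced graded pieces of $F^*S$ have nonincreasing ranks and estimates a weighted sum of these ranks.

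Our proof takes place on $X_1$ and needs none of these steps. We show that the maximal destabilizing subbundle of $F_*E$ is the direct image of a subbundle of $E$, after which the theorem is immediate. Because $F$ has prime degree, it is enough to check that this subbundle is generically invariant under multiplication by \emph{one} rational function which does not come from $X_1$. Such a function is supplied by the following property of the sheaf
$$ B := F_*\cO_X / \cO_{X_1}. $$

\begin{prop}\label{line}
If $g \geq 1$, then $B$ has an invertible subsheaf of degree $0$.
\end{prop}

This fact is classical. It says that Tango's invariant $n(X)$ \cite{T} is nonnegative, and it also follows from the bound of Mukai and Sakai on maximal subbundles \cite{MS}. We include a proof of a few lines. The idea of comparing slopes to show that a Harder--Narasimhan subbundle is invariant under some operation is also familiar. It is applied to the canonical connection in \cite{MP} section 6, and to the multiplication of $\pi_*\cO$, for a separable covering $\pi$, by Biswas and Parameswaran \cite{BP}. What appears to be new is its application to the action of a single invertible subsheaf of $B$.

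\bigskip

By letting the invertible subsheaf vary, we also recover Sun's answer (\cite{S} Theorem 2.2) to the question raised in \cite{MP} section 7.

\begin{prop}\label{stable}
Suppose $g \geq 2$. For every stable vector bundle $E$ over $X$, the bundle $F_*E$ is stable.
\end{prop}

Sun's method gives in addition explicit slope estimates and results in higher dimension, which we do not address.

\section{Reduction to subbundles of $E$}

In this section we give a criterion for a subbundle of $F_*E$ to come from $E$. By a subbundle we mean a subsheaf with locally free quotient.

\bigskip

Let $E$ be any nonzero vector bundle over $X$. As $F$ is finite of degree $p$, we have $\chi(F_*E) = \chi(E)$ and $\rk F_*E = p \cdot \rk E$. On both curves the Riemann--Roch theorem reads $\chi/\mathrm{rk} = \mu - (g-1)$, so
\begin{equation}\label{slope}
\mu(F_*E) - (g-1) = \frac{1}{p}\bigl(\mu(E) - (g-1)\bigr).
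\end{equation}
In particular $\mu(F_*E)$ is a strictly increasing function of $\mu(E)$.

\begin{lem}\label{module}
Let $S \subset F_*E$ be a subbundle with quotient $Q$. If
$$ \Hom(L \otimes S, Q) = 0 $$
for some invertible subsheaf $L \subset B$, then $S = F_*E'$ for a subbundle $E' \subset E$.
\end{lem}

\begin{proof}
The $F_*\cO_X$-module structure of $F_*E$ gives an $\cO_{X_1}$-linear map
$$ F_*\cO_X \otimes S \lra Q, \qquad f \otimes s \lms fs \bmod S. $$
It vanishes on $\cO_{X_1} \otimes S$ and therefore induces a map $B \otimes S \ra Q$. By hypothesis the latter vanishes on $L \otimes S$.

We pass to generic stalks, denoted by a subscript $\eta$. Let $K$ and $K_1$ be the function fields of $X$ and $X_1$. Then $B_\eta$ is the quotient vector space $K/K_1$, and $S_\eta$ is a $K_1$-subspace of the $K$-vector space $(F_*E)_\eta = E_\eta$. Choose $f \in K$ whose class is a nonzero element of $L_\eta$. Then
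$$ f \notin K_1 \qquad \text{and} \qquad f S_\eta \subset S_\eta. $$
Since $[K:K_1] = p$ is prime, $K = K_1[f]$. Hence $S_\eta$ is a $K$-subspace of $E_\eta$. Let $E' \subset E$ be the subbundle formed by the sections whose generic germ lies in $S_\eta$. As $Q$ is torsion-free, $S$ consists of exactly those sections of $F_*E$ whose generic germ lies in $S_\eta$. Thus $S = F_*E'$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that $E$ is semistable and that $F_*E$ is not. Let $S \subset F_*E$ be the maximal destabilizing subbundle, i.e., the first term of the Harder--Narasimhan filtration, and put $Q = F_*E/S$. Then $S$ is semistable, $\mu(S) > \mu(F_*E)$, and every nonzero subsheaf of $Q$ has slope $< \mu(S)$.

Proposition \ref{line}, whose proof is given in section 4, provides an invertible subsheaf $L \subset B$ of degree $0$. The bundle $L \otimes S$ is semistable of slope $\mu(S)$, so the image of a nonzero map $L \otimes S \ra Q$ would have slope $\geq \mu(S)$. Therefore $\Hom(L \otimes S, Q) = 0$, and Lemma \ref{module} gives $S = F_*E'$ for a nonzero subbundle $E' \subset E$. By \eqref{slope} we obtain $\mu(E') > \mu(E)$, which contradicts the semistability of $E$. \qed

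\section{Proof of Proposition \ref{line}}

The section $1$ of $F_*\cO_X$ vanishes nowhere, so $B$ is a vector bundle of rank $p-1 \geq 1$. Moreover
$$ \chi(B) = \chi(\cO_X) - \chi(\cO_{X_1}) = 0. $$
For closed points $x,y \in X_1$, a nonzero section of $B(y-x)$ is the same as an injective map $\cO_{X_1}(x-y) \ra B$. It thus suffices to apply the next lemma to $W = B$.

\begin{lem}\label{section}
Suppose $g \geq 1$ and let $W$ be a vector bundle of rank $n \geq 1$ over $X_1$ with $\chi(W) = 0$. For every closed point $y \in X_1$ there is a closed point $x \in X_1$ such that $H^0(X_1, W(y-x)) \neq 0$.
\end{lem}

\begin{proof}
By Riemann--Roch, $W(y)$ has Euler characteristic $n$ and degree $ng$. So we can choose $n$ global sections $s_1, \dots, s_n$ of $W(y)$ which are linearly independent over $k$. The line bundle $\det(W(y))$ has degree $ng>0$, so its section $s_1 \wedge \dots \wedge s_n$ (which may be identically zero) vanishes at some point $x$. Then a nontrivial $k$-linear combination of the $s_i$ vanishes at $x$, and this is a nonzero section of $W(y-x)$.
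\end{proof}

The proof of Theorem \ref{main} is now complete.

\bigskip

{\bf Remark.} The hypothesis $g \geq 1$ has been used only in the inequality $ng > 0$. It cannot be dropped, since on the projective line $F_*\cO \cong \cO \oplus \cO(-1)^{\oplus (p-1)}$.

\section{Stability of $F_*E$}

Here we prove Proposition \ref{stable}. Let $\Sigma \subset \Pic^0(X_1)$ be the set of classes of degree $0$ line bundles $L$ with $\Hom(L,B) \neq 0$. Up to the involution $L \mapsto L^{-1}$, this is the support of Raynaud's theta divisor (\cite{R} section 4). We only need the following weak property, which we check directly.

\begin{lem}\label{infinite}
If $g \geq 2$, then $\Sigma$ is infinite.
\end{lem}

\begin{proof}
Suppose that $\Sigma$ is finite and choose $M \in \Pic^0(X_1) \setminus \Sigma$. By Lemma \ref{section} applied to $B \otimes M^{-1}$, for every point $y$ there is a point $x$ with $M(x-y) \in \Sigma$. Some $L \in \Sigma$ arises in this way from infinitely many $y$. Then $N = L \otimes M^{-1}$ is nontrivial of degree $0$, and $h^0(N(y)) \geq 1$ for infinitely many $y$. For these $y$, Riemann--Roch gives
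$$ h^0(\omega_{X_1} \otimes N^{-1}(-y)) = g-2+h^0(N(y)) \geq g-1 = h^0(\omega_{X_1} \otimes N^{-1}). $$
So every section of $\omega_{X_1} \otimes N^{-1}$ vanishes at infinitely many points, and hence is zero. This contradicts $g-1 \geq 1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Let $E$ be stable. By Theorem \ref{main} the bundle $F_*E$ is semistable. If it is not stable, it has a stable subbundle $S$ with $0 \neq S \neq F_*E$ and $\mu(S) = \mu(F_*E)$. The quotient $Q$ is semistable of the same slope. Let $Q_1, \dots, Q_t$ be its Jordan--H\"older factors.

Let $L \in \Pic^0(X_1)$ satisfy $\Hom(L \otimes S, Q) \neq 0$. Then $L \otimes S$ has a nonzero map to some $Q_i$. This map is an isomorphism, because both bundles are stable of the same slope. Taking determinants we get
$$ L^{\otimes \rk S} \cong \det Q_i \otimes (\det S)^{-1}. $$
Since the $n$-torsion subgroup of $\Pic^0(X_1)$ is finite for every $n \geq 1$, there are only finitely many such $L$.

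By Lemma \ref{infinite} we can therefore find an invertible subsheaf $L \subset B$ with $\Hom(L \otimes S, Q) = 0$. Lemma \ref{module} gives $S = F_*E'$ for a subbundle $E'$ with $0 \neq E' \neq E$, and \eqref{slope} gives $\mu(E') = \mu(E)$. This contradicts the stability of $E$.
\end{proof}

\end{document}
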